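\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\s}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\n}{\mathbb N}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}

\begin{document}
\title{Sharp rates and a convergence criterion for linear programming bounds on the stationary distributions of the chemical master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A moment bound $\pi(w)\le c$ and a truncation $\{w<r\}$ turn the stationary equations of a reaction network into linear programs whose optimal values bound the stationary distributions $\pi$. Kuntz, Thomas, Stan and Barahona proved that these bounds converge as $r\to\infty$. They gave no rate, and they left open whether the upper bounds converge in total variation. Here, we answer both questions.
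First, we tighten the linear programs so that they are optimal for the data they use.
Second, we prove a rate of convergence that requires neither irreducibility nor uniqueness. Under the usual Foster--Lyapunov criterion for $w$, the rate for bounded observables is $(\log r)/r$, and the logarithm cannot be removed. If a higher power of $w$ satisfies the criterion, the error of the tightened lower bounds is $(c-\pi(w)+o(1))/r$, whereas that of the original ones is never below $c/r$.
Third, for coordinatewise non-decreasing $w$, we show that the upper bounds converge in total variation for every network with $n$ species if and only if $1/(1+w)$ is summable over the faces of $\n^n$. For $w=|x|^\alpha$ this means $\alpha>n-1$, and a single unimolecular network defeats every other $\alpha$.
\end{abstract}
\maketitle

\section{Introduction}

The long-term statistics of a stochastic reaction network are described by the stationary solutions of its chemical master equation (CME). These solve an infinite linear system, which in practice is truncated to a finite set of states \cite{Seneta,Review}. One then needs to know how large the resulting error is and how quickly it decays.

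For particular truncation-and-augmentation schemes, a priori error bounds are available \cite{Tweedie,HL,LiuLi}. Infanger, Glynn and Liu \cite{IGL} proved, without a rate, that all augmentations converge on the sublevel sets of a Lyapunov function. Two-sided a posteriori bounds can be computed when a Lyapunov function is known explicitly \cite{Dayar,IG,GZ}.

The linear programming (LP) scheme of Kuntz, Thomas, Stan and Barahona \cite{KTSB,CILP} needs only a moment bound $\pi(w)\le c$. Their main result \cite[Theorem~15]{KTSB} states that the LP bounds on the average of any $f=o(w)$ converge as the truncation $\{w<r\}$ grows. When $\pi$ is unique, the statewise lower bounds $l^r$ converge in total variation, with an error of at least $c/r$ \cite[Corollary~20, Proposition~22]{KTSB}. No upper estimate of the speed is given. For the statewise upper bounds $u^r$, convergence in total variation was observed numerically and left open \cite[Remark~21]{KTSB}.

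The natural guess is that both $l^r$ and $u^r$ always converge at the rate $1/r$. Here, we show that this is false and determine what holds instead.
\begin{enumerate}[label=(\alph*)]
\item Two changes to the constraints give the tightest bounds that the truncated rate matrix and the moment bound allow (Theorem~\ref{th:opt}).
\item The original and the tightened bounds converge at an explicit rate (Theorem~\ref{th:rate}). Under the Foster--Lyapunov criterion used in Ref.~\cite{KTSB}, the rate is $r^{\theta-1}$ for $|f|\le(1+w)^\theta$ with $0<\theta<1$, and $(\log r)/r$ for bounded $f$ and for $l^r$. Both rates are attained by mass-action networks. Under a slightly stronger criterion, we find the leading constant (Theorem~\ref{th:const}).
\item For monotone $w$, the bounds $u^r$ converge in total variation for all networks if and only if $\sum_{x:\min_ix_i=0}1/(1+w(x))<\infty$ (Theorem~\ref{th:upper}). This involves no drift condition. Under the criterion, the sharp rate for $w=|x|^\alpha$ and $n\ge2$ is $r^{(n-1)/\alpha-1}$ (Theorem~\ref{th:urate}).
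\end{enumerate}

Section~\ref{sec:not} recalls the LP scheme, and Section~\ref{sec:opt} tightens it. Sections~\ref{sec:rate} and~\ref{sec:upper} treat the rates and the upper bounds, respectively. Section~\ref{sec:ex} analyses three networks which show that the results are sharp, and Section~\ref{sec:disc} discusses their scope. Appendix~\ref{app} shows that our drift assumption is automatic for irreducible regular chains.

\section{Notation and definitions}\label{sec:not}

Consider a network of finitely many reactions with stoichiometric vectors $\nu_j\in\mathbb Z^n$ and arbitrary propensities $a_j\ge0$, on an infinite state space $\s\subseteq\n^n$. Its rate matrix $Q=(q(x,y))$ has off-diagonal entries $q(x,y)=\sum_{j:x+\nu_j=y}a_j(x)$ and zero row sums. We set $q(x):=-q(x,x)$. Each row and each column of $Q$ has finitely many non-zero entries. Hence
\[
\rho Q(y):=\sum_x\rho(x)q(x,y),\qquad Qh(x):=\sum_yq(x,y)h(y)
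\]
are always defined. Writing $\rho(h):=\sum_x\rho(x)h(x)$, we have
\begin{equation}\label{eq:adj}
\rho(Qh)=(\rho Q)(h)\qquad\text{if $\rho$ or $h$ has finite support.}
\end{equation}
We write $|x|:=x_1+\dots+x_n$ and $\|\eta\|:=\sup_{A\subseteq\s}|\eta(A)|$ for the total variation norm. The letters $C$ and $\beta$ denote positive constants that do not depend on $r$ and may change from line to line.

Let $\cP$ be the set of probability distributions $\pi$ with $\pi Q=0$. A function is \emph{norm-like} if it is non-negative and has finite sublevel sets. The following assumption of Ref.~\cite{KTSB} is in force throughout.

\begin{assumption}[Moment bound]\label{ass:1}
The set $\cP$ is non-empty, and a norm-like function $w$ and a constant $c$ satisfy $\pi(w)\le c$ for all $\pi\in\cP$.
\end{assumption}

For a positive integer $r$, the truncation, its interior and its boundary are
\[
\s_r:=\{w<r\},\quad \cN_r:=\{x\in\s_r:q(z,x)=0\ \ \forall z\notin\s_r\},\quad \cB_r:=\s_r\setminus\cN_r .
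\]
The sets $\cN_r$ increase to $\s$. The restriction of $\pi$ to $\s_r$, padded with zeros, is denoted $\pi_{|r}$. The polytope $\cP^r$ of Ref.~\cite{KTSB} consists of the measures $\rho\ge0$ supported in $\s_r$ such that
\begin{equation}\label{eq:Pr}
\rho Q=0\text{ on }\cN_r,\qquad 1-c/r\le\rho(\s)\le1,\qquad\rho(w)\le c .
\end{equation}
Let $l^r_f$ and $u^r_f$ be the minimum and maximum of $\rho(f)$ over the polytope, and let $l_f$ and $u_f$ be the infimum and supremum of $\pi(f)$ over $\cP$. Theorem~15 of Ref.~\cite{KTSB} states that
\begin{equation}\label{eq:old}
l^r_f\to l_f\quad\text{and}\quad u^r_f\to u_f\qquad\text{whenever}\quad\sup_{x\notin\s_r}|f(x)|/w(x)\to0 .
\end{equation}
Taking $f=1_x$ gives the statewise bounds $l^r(x)$ and $u^r(x)$. If $\cP=\{\pi\}$, their errors are controlled by computable quantities \cite[Corollary~20]{KTSB}:
\[
\|l^r-\pi\|=\varepsilon^l_r:=1-l^r(\s),\qquad
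\|u^r-\pi\|\le\varepsilon^u_r:=\max\{u^r(\s)-1+c/r,\ c/r\}.
\]

\section{An optimal outer approximation}\label{sec:opt}

The constraints \eqref{eq:Pr} spend the moment bound twice, once inside the truncation and once on the tail. They also ignore the equations indexed by $\cB_r$. We therefore define $\cR^r$ as the set of measures $\rho\ge0$ supported in $\s_r$ such that
\begin{equation}\label{eq:Rr}
\rho Q=0\text{ on }\cN_r,\quad\rho Q\le0\text{ on }\cB_r,\quad\rho(\s)\le1,\quad\rho(w)+r\,(1-\rho(\s))\le c .
\end{equation}
The inequalities on $\cB_r$ are those underlying the polyhedral bounds of Courtois and Semal \cite{CS,Dayar,ZIG}.

\subsection{A simple example: birth-death processes}

Let $\s=\n$ and $w(x)=x^\alpha$, and suppose that the jumps are $\pm1$ with positive death rates on $x\ge1$. The equations on $\cN_r$ force $\rho$ to be a multiple of the conditional law $\pi(\cdot\,|\s_r)$. Let $\bar w_r$ be the average of $w$ under this law. For $r>c$, the smallest multiple allowed by \eqref{eq:Pr} is $1-c/r$, and the smallest allowed by \eqref{eq:Rr} is $(r-c)/(r-\bar w_r)$. Thus $\varepsilon_r^l$ drops from $c/r$ to
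\[
\frac{c-\bar w_r}{r-\bar w_r}=\frac{c-\pi(w)+o(1)}{r}.
\]
The size of the moment bound has been replaced by its slack. Theorem~\ref{th:const} extends this formula to networks with any number of species.

\subsection{The general case}

\begin{lemma}[Outer approximation]\label{lem:outer}
If $\pi\in\cP$, then $\pi_{|r}\in\cR^r\subseteq\cP^r$. If $\cP=\{\pi\}$ and $r\ge c$, then $\varepsilon^l_r\ge(c-\pi(w))/r$ for either polytope.
\end{lemma}
\begin{proof}
For $x\in\s_r$, we have $\pi_{|r}Q(x)=-\sum_{z\notin\s_r}\pi(z)q(z,x)$, which is non-positive and vanishes on $\cN_r$. Moreover, $\pi_{|r}(w)+r(1-\pi_{|r}(\s))=\pi(\min\{w,r\})\le c$. The last constraint in \eqref{eq:Rr} implies both constraints involving $c$ in \eqref{eq:Pr}. Finally, $(1-t)\pi_{|r}\in\cR^r$ for $t=(c-\pi(w))/r$, so that $l^r(\s)\le1-t$.
\end{proof}

By Lemma~\ref{lem:outer}, the facts recalled in Section~\ref{sec:not} remain true when the bounds are computed over $\cR^r$. \emph{Unless we say otherwise, every result below holds for both polytopes.}

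Call a probability distribution $\pi'$ \emph{compatible} with the data if $\pi'(w)\le c$ and $\pi'$ is stationary for some regular (non-explosive) rate matrix on $\s$ that has the same rows as $Q$ on $\s_r$ and no jumps from $\s_r^c$ into $\cN_r$.

\begin{theorem}[Optimality of $\cR^r$]\label{th:opt}
Suppose that $w(y_0)=r$ for some state $y_0$ and that $\pi(w)<c$ for some $\pi\in\cP$. Then $\cR^r$ is the closure of $\{\pi'_{|r}:\pi'\text{ compatible}\}$.
\end{theorem}
\begin{proof}
The proof of Lemma~\ref{lem:outer} shows that $\pi'_{|r}\in\cR^r$. Conversely, for small $\epsilon>0$, the point $(1-\epsilon)\pi_{|r}$ satisfies the last two inequalities in \eqref{eq:Rr} strictly. By convexity, such points are dense in $\cR^r$. Let $\rho$ be one of them.

Set $\pi':=\rho$ on $\s_r$ and $\pi'(y):=\epsilon\,\rho Q(y)$ for $y\notin\s_r\cup\{y_0\}$, and place the remaining mass at $y_0$. For small $\epsilon$, we have $\pi'(y_0)>0$ and $\pi'(w)\le c$. Let each $y\notin\s_r\cup\{y_0\}$ jump to $y_0$ at rate $1/\epsilon$, and let $y_0$ jump to $x\in\cB_r$ at rate $-\rho Q(x)/\pi'(y_0)$. The rates are bounded, so the new matrix is regular. By construction, $\pi'$ satisfies the balance equation at every state other than $y_0$. These equations and the one at $y_0$ sum to zero, so $\pi'$ is stationary.
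\end{proof}

\section{Rates of convergence}\label{sec:rate}

Assumption~\ref{ass:1} alone implies no rate (Proposition~\ref{prop:lanes}). We express the rate in terms of a drift condition, which the LPs themselves never use.

\begin{assumption}[Drift]\label{ass:2}
There exist a norm-like function $v\ge1$, a non-decreasing function $\varphi:[1,\infty)\to(0,\infty)$, a finite set $F$ and a constant $K>0$ such that $Qv\le K1_F-\varphi(v)$.
\end{assumption}

For irreducible regular chains, this follows from Assumption~\ref{ass:1} (Appendix~\ref{app}). We use the following standard consequences \cite{MT,GlynnZeevi}, collected in Ref.~\cite[Sec.~2]{Review}. The matrix $Q$ is regular. Every state leads to a closed communicating class. Each such class $\mathcal C_j$ carries an ergodic distribution $\pi_j$, which satisfies $\pi_j(\varphi(v))\le K$, and $\cP$ is the set of mixtures of the $\pi_j$.

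A minimiser of $v$ over $\mathcal C_j$ has $Qv\ge0$ and so lies in $F$. Hence there are finitely many classes. Fix $o_j\in\mathcal C_j\cap F$ and let $O:=\{o_j\}_j$.

A \emph{weight} is a function $g:[1,\infty)\to[1,\infty)$ such that $g(1)=1$ and $g/\varphi$ is non-increasing. For example, $g\equiv1$ is a weight. We put
\[
G:=g(v),\qquad \|\eta\|_G:=\sum_xG(x)|\eta(x)|,\qquad\psi(t):=\int_1^t\frac{g(u)}{\varphi(u)}\,du,\qquad D_s:=\{v<s\}.
\]

\subsection{Decomposing the feasible points}

We split a feasible point into the mass carried by excursions from $O$ and the mass injected at the boundary. The first part is the classical regenerative lower bound \cite{Seneta,GZ}. We control the second by testing it against a truncated concave function of $v$; related test functions appear in Refs.~\cite{GlynnZeevi,DFMS}.

\begin{lemma}[Excursions and remainder]\label{lem:dec}
Suppose that Assumption~\ref{ass:2} holds. For all large $s$, there exist measures $\mu_j\ge0$ supported in $D_s\cap\mathcal C_j$ with the following property. If $\rho\ge0$, $\rho(\s)\le1$ and $\rho Q\le0$ on $D_s$, then $\sigma:=\rho-\sum_j\rho(o_j)\mu_j$ is non-negative and
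\begin{equation}\label{eq:key}
\sigma(G1_{D_t})\le C\,\frac{1+\psi(t)}{s}\qquad\forall t\in[1,s].
\end{equation}
The constant $C$ does not depend on $\rho$, $g$, $s$ or $t$.
\end{lemma}
\begin{proof}
For each $x\in F\setminus O$, fix a path of positive rates from $x$ to $O$, stopped on its first visit to $O$. Take $s\ge2\max_Ov$ so large that $D:=D_s$ contains $F$ and all these paths. Let $E:=D\setminus O$. Since every state leads to $O$, the principal submatrix $-Q_E$ is invertible. Its inverse is the non-negative Green's function of the chain killed on leaving $E$.

\emph{Step 1: the decomposition.} Let $\mu_j$ be the unique vector supported in $E\cup\{o_j\}$ with $\mu_j(o_j)=1$ and $\mu_jQ=0$ on $E$. On $E$ it equals $q(o_j,\cdot)(-Q_E)^{-1}$, so it is non-negative and supported in $\mathcal C_j$. The entries of $\mu_jQ$ sum to zero. They vanish on $D\setminus\{o_j\}$ and are non-negative off $D$. Hence
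\[
\mu_jQ(o_j)=-\phi_j,\qquad\text{where }\phi_j:=\sum_{y\notin D}\mu_jQ(y)\ge0 .
\]
Put $\mu:=\sum_j\rho(o_j)\mu_j$ and $\phi:=\sum_j\rho(o_j)\phi_j$. The vector $\sigma=\rho-\mu$ vanishes on $O$, equals $\rho$ off $D$, and satisfies $\sigma Q\le0$ on $E$. Therefore $\sigma_{|E}(-Q_E)\ge0$, which gives $\sigma\ge0$. It follows that
\begin{equation}\label{eq:in}
0\le\sigma Q(o_j)\le\rho(o_j)\phi_j .
\end{equation}

\emph{Step 2: the escaping flux.} As $\mu(\s)\le1$, the drift condition and \eqref{eq:adj} give
\[
K\ge\mu(Qv)=(\mu Q)(v)\ge\phi\,\bigl(s-\max_Ov\bigr).
\]
Thus $\phi\le2K/s$.

\emph{Step 3: the remainder on $F$.} Let $x\to y$ be a step of one of the fixed paths. If $y\in E$, then $\sigma Q(y)\le0$ gives $\sigma(x)q(x,y)\le\sigma(y)q(y)$. If $y\in O$, then \eqref{eq:in} gives $\sigma(x)q(x,y)\le\phi$. Working backwards along the paths, we obtain $\sigma(F)\le C\phi$.

\emph{Step 4: the remainder on $D_t$.} Let $h:=\max\{\psi(t)-\psi(v),0\}$, which is supported in $D_t\subseteq D$. Off $D_t$, we have $Qh\ge0$. The function $\psi$ is concave with supergradient $g/\varphi$, so on $D_t$,
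\[
Qh\ge-Q[\psi(v)]\ge-\frac{g(v)}{\varphi(v)}\,Qv\ge G-\frac{K}{\varphi(1)}1_F .
\]
On the other hand, \eqref{eq:adj}, \eqref{eq:in} and $\sigma Q\le0$ on $E$ give $\sigma(Qh)=(\sigma Q)(h)\le\psi(t)\phi$. Hence
\[
\sigma(G1_{D_t})\le\psi(t)\phi+K\sigma(F)/\varphi(1),
\]
and Steps 2 and 3 yield \eqref{eq:key}.
\end{proof}

\subsection{Bounding the error}

Let $s_r:=\min_{x\notin\cN_r}v(x)$, so that $s_r\to\infty$ and $D_{s_r}\subseteq\cN_r$. Define
\begin{equation}\label{eq:delta}
\delta_r:=\frac{1+\psi(s_r)}{s_r}+\sup_{x:\,v(x)\ge s_r}\frac{G(x)}{w(x)} .
\end{equation}

\begin{theorem}[Rate of convergence of the LP bounds]\label{th:rate}
Suppose that Assumptions~\ref{ass:1} and~\ref{ass:2} hold, and let $g$ be a weight. For all large $r$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $\rho\in\cP^r$, there exists $\pi\in\cP$ with $\|\rho-\pi\|_G\le C\delta_r$.
\item If $|f|\le G$, then $|l^r_f-l_f|\le C\delta_r$ and $|u^r_f-u_f|\le C\delta_r$.
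\item If $\cP=\{\pi\}$, then $\varepsilon^l_r\le\|\pi-l^r\|_G\le C\delta_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
For large $r$, the set $\s_r$ contains $O$, to which all states lead. So $\cB_r$ contains a state, and this state has $v\ge s_r$ and $w<r$. Hence $\delta_r\ge1/r$.

(i) Apply Lemma~\ref{lem:dec} with $s=t=s_r$ to $\rho$ and to each $\pi_j$:
\[
\rho=\sum_j\rho(o_j)\mu_j+\sigma,\qquad\pi_j=\pi_j(o_j)\mu_j+\sigma_j .
\]
Using \eqref{eq:key} on $D_{s_r}$ and the moment bound on its complement, we find $\sigma(G)\le C\delta_r$ and $\sigma_j(G)\le C\delta_r$. The numbers $\lambda_j:=\rho(o_j)/\pi_j(o_j)$ are bounded uniformly in $\rho$ and $r$, so
\[
\Bigl\|\rho-\sum_j\lambda_j\pi_j\Bigr\|_G=\Bigl\|\sigma-\sum_j\lambda_j\sigma_j\Bigr\|_G\le C\delta_r .
\]
Write $\sum_j\lambda_j\pi_j=\lambda\pi$ with $\lambda\ge0$ and $\pi\in\cP$. Comparing masses gives $|\lambda-1|\le c/r+C\delta_r\le C\delta_r$. Since $\pi(G)\le\pi(\varphi(v))/\varphi(1)\le K/\varphi(1)$, part (i) follows.

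(ii) Part (i) gives $u^r_f\le u_f+C\delta_r$. For each $\pi\in\cP$, we also have $u^r_f\ge\pi_{|r}(f)\ge\pi(f)-c\delta_r$. Replacing $f$ by $-f$ treats the lower bounds.

(iii) There is a single class; write $o$ and $\mu$ for $o_1$ and $\mu_1$. Every feasible point dominates $l^r(o)\mu$, so $l^r(o)\mu\le l^r\le\pi$. With $\lambda:=l^r(o)/\pi(o)\le1$,
\[
\pi-l^r(o)\mu=(1-\lambda)\pi+\lambda\sigma_1 .
\]
Part (ii) gives $1-\lambda\le C\delta_r$, and $\sigma_1(G)\le C\delta_r$ as before.
\end{proof}

\begin{remark}[One LP suffices]
Computing $l^r$ takes one LP per state. Instead, let $\mu^r$ be supported in $\cN_r$ with $\mu^r(o)=1$ and $\mu^rQ=0$ on $\cN_r\setminus\{o\}$. Here $o$ can be any state with $\pi(o)>0$, since we may enlarge $F$. The positivity argument of Step~1 gives $l^r(o)\mu\le l^r(o)\mu^r\le l^r$. Thus one LP and one linear solve produce a lower bound with computable error $1-l^r(o)\mu^r(\s)\le C\delta_r$.
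\end{remark}

We now specialise to the criterion of Ref.~\cite[Appendix~B]{KTSB}. For $p\ge1$, we say that \emph{condition $(\mathrm G_p)$} holds if there exist $v\ge1$ and constants $K_1,K_2>0$ and $\Lambda\ge1$ such that
\begin{gather*}
Qv\le K_1-K_2v,\qquad \Lambda^{-1}(1+w)^p\le v\le\Lambda(1+w)^p,\\
1+w(z)\le\Lambda(1+w(x))\quad\text{whenever }q(z,x)>0 .
\end{gather*}
The last requirement is automatic for $w=|x|^\alpha$. By concavity, replacing $v$ with $v^{1/p}$ shows that $(\mathrm G_p)$ implies $(\mathrm G_1)$.

\begin{corollary}[Rates under the Foster--Lyapunov criterion]\label{cor:rate}
Suppose that $(\mathrm G_p)$ holds, and let $0\le\theta<1$. Then the conclusions of Theorem~\ref{th:rate} hold with $G=(1+w)^\theta$ and
\[
\delta_r=\begin{cases}(\log r)/r&\text{if $\theta=0$ and $p=1$,}\\ r^{\theta-1}&\text{otherwise.}\end{cases}
\]
\end{corollary}
\begin{proof}
Assumption~\ref{ass:2} holds with $\varphi(t)=K_2t/2$ and $F=\{v\le2K_1/K_2\}$. Every $x\notin\cN_r$ has $1+w(x)\ge r/\Lambda$. Hence $s_r\ge\beta r^p$, and $v\ge s_r$ implies $w\ge\beta r$ for large $r$. Take $g(t)=t^{\theta/p}$. The second term in \eqref{eq:delta} is $O(r^{\theta-1})$. The first is $O(r^{\theta-p})$ if $\theta>0$, and $O(r^{-p}\log r)$ if $\theta=0$.
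\end{proof}

\subsection{The leading constant}

\begin{theorem}[Exact asymptotics of the error]\label{th:const}
Suppose that $\cP=\{\pi\}$ and that $Q(w^p)\le K_1-K_2w^p$ for some $p>1$ and $K_1,K_2>0$. Suppose also that $r_-:=\min_{x\notin\cN_r}w(x)$ satisfies $r_-/r\to1$. Then the lower bounds computed over $\cR^r$ satisfy
\[
\lim_{r\to\infty}r\,\varepsilon^l_r=c-\pi(w).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:outer} gives the lower estimate. For the upper estimate, take $v=1+w^p$ and $\varphi(t)=K_2t/2$, so that $s_r=1+r_-^p$ and $D:=D_{s_r}=\{w<r_-\}$. Let $\rho\in\cR^r$ minimise $\rho(o)$, and write $\rho=\rho(o)\mu+\sigma$ and $\pi=\pi(o)\mu+\sigma_1$.

Taking $g\equiv1$ in \eqref{eq:key} gives $\sigma(D)=O(r^{-p}\log r)=o(1/r)$. Taking $g(t)=t^{1/p}$ gives $\sigma_1(w1_D)\to0$. Also $\sigma_1(w1_{D^c})=\pi(w1_{D^c})\to0$, and $\rho(o)\to\pi(o)$ by \eqref{eq:old}. Therefore $\rho(o)\mu(w)\to\pi(w)$.

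Since $\cB_r\neq\varnothing$ for large $r$, we have $r_-\le r$. The last constraint in \eqref{eq:Rr} then gives
\[
c\ge\rho(o)\mu(w)+r_-\,(1-\rho(D)).
\]
As $l^r\ge\rho(o)\mu$, we conclude that
\[
\varepsilon^l_r\le1-\rho(o)\mu(\s)=1-\rho(D)+\sigma(D)\le\frac{c-\pi(w)+o(1)}{r}.\qedhere
\]
\end{proof}

The hypotheses hold for Schl\"ogl's model and for the toggle switch of Ref.~\cite{KTSB}. There $w$ is a power of $|x|$, and the criterion is verified for all positive integer powers. For these models, $\cR^r$ reduces the error of the lower bounds by an asymptotic factor of at least $c/(c-\pi(w))$.

\section{Convergence of the upper bounds}\label{sec:upper}

The mass of $u^r$ is a sum of maxima, each of which may be attained at a different feasible point. The estimate $u^r(x)\le c/w(x)$ controls this sum only if $1/w$ is summable at infinity. We gain one dimension because the stationary equations leave only about $|\cB_t|$ degrees of freedom in $\s_t$. Let
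\[
b(t):=\max_{t'\le t}|\cB_{t'}|,\qquad J:=|\{w\le c\}| .
\]

\begin{lemma}[Degrees of freedom]\label{lem:dim}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For integers $t\le r$, the restrictions to $\s_t$ of the points of $\cP^r$ span a space of dimension at most $b(t)+J$.
\item If $A$ is finite and $\mathcal X\subset\mathbb R^A$ is compact and spans a space of dimension $d$, then
\[
\sum_{x\in A}\max_{\eta\in\mathcal X}|\eta(x)|\le d\,\max_{\eta\in\mathcal X}\sum_{x\in A}|\eta(x)| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\cN_t\subseteq\cN_r$, the restrictions lie in $V:=\{\eta\in\mathbb R^{\s_t}:\eta Q=0\text{ on }\cN_t\}$. The elements of $V$ that vanish on $\cB_t$ form the left kernel of the principal submatrix $Q_{\cN_t}$. Put this matrix in block triangular form with irreducible diagonal blocks. A block is singular only if it is a closed communicating class of $Q$, in which case zero is a simple eigenvalue. Each such finite class carries an element of $\cP$, so it contains a state with $w\le c$. Hence the kernel has dimension at most $J$.

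(ii) This is Auerbach's argument, known in this form as a bound on total sensitivity \cite{LS}. Choose $\eta_1,\dots,\eta_d\in\mathcal X$ to maximise the absolute value of their determinant in the span of $\mathcal X$. By Cramer's rule, every $\eta\in\mathcal X$ is a combination of the $\eta_i$ with coefficients in $[-1,1]$. Thus $|\eta(x)|\le\sum_i|\eta_i(x)|$, and we sum over $x$.
\end{proof}

Let $\partial\n^n:=\{x\in\n^n:\min_ix_i=0\}$ and $\bar\pi(x):=\sup_{\pi\in\cP}\pi(x)$. We call $w$ \emph{monotone} if it is a norm-like function on $\n^n$ that is non-decreasing in each coordinate.

\begin{theorem}[Criterion for convergence of the upper bounds]\label{th:upper}
Only Assumption~\ref{ass:1} is required.
\begin{enumerate}[label=(\roman*)]
\item If $\sum_{k\ge0}2^{-k}b(2^k)<\infty$, then $\|u^r-\bar\pi\|\to0$. In particular, if $\cP=\{\pi\}$, then $\|u^r-\pi\|\to0$ and $\varepsilon^u_r\to0$.
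\item If $w$ is monotone and
\begin{equation}\label{eq:face}
\sum_{x\in\partial\n^n}\frac1{1+w(x)}<\infty,
\end{equation}
then the hypothesis of (i) holds for every network with $n$ species.
\item If $w$ is monotone and \eqref{eq:face} fails, then there exists a regular network on $\n^n$ with a unique stationary distribution $\pi$ such that $\limsup_r\|u^r-\pi\|=\infty$ for every $c>\pi(w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Split $\s_r$ into the shells
\begin{equation}\label{eq:shell}
A_0:=\s_1,\qquad A_k:=\{x\in\s_r:2^{k-1}\le w(x)<2^k\},\quad k\ge1 .
\end{equation}
For $k\ge1$, every feasible point has $\rho(A_k)\le c\,2^{1-k}$. Lemma~\ref{lem:dim} with $t=\min\{2^k,r\}$ gives
\[
u^r(A_k)\le2c\,(b(2^k)+J)\,2^{-k}.
\]
The right-hand side is summable and independent of $r$, so the tails of $u^r$ are uniformly small. By \eqref{eq:old}, $u^r\to\bar\pi$ pointwise. Hence $u^r\to\bar\pi$ in $\ell^1$.

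(ii) Let $\Sigma_t:=\{x\in\n^n:w(x)<t\}$, let $\mathbf 1:=(1,\dots,1)$, and let $d$ bound the absolute values of the entries of all $\nu_j$. If $x\in\cB_t$, then some $z\le x+d\mathbf1$ has $w(z)\ge t$. By monotonicity, $x+d\mathbf 1\notin\Sigma_t$.

The rays $\{y+k\mathbf1:k\in\n\}$ with $y\in\partial\n^n$ partition $\n^n$, and $\Sigma_t$ meets each of them in an initial segment. So each ray contains at most $d$ points of $\cB_t$, and it contains none unless $y\in\Sigma_t$. Therefore
\begin{equation}\label{eq:b}
b(t)\le d\,|\Sigma_t\cap\partial\n^n| ,
\end{equation}
and
\[
\sum_{k\ge0}2^{-k}b(2^k)\le d\sum_{y\in\partial\n^n}\ \sum_{k\ge0:\,2^k>w(y)}2^{-k}\le\sum_{y\in\partial\n^n}\frac{4d}{1+w(y)} .
\]

(iii) This is Proposition~\ref{prop:lanes}(i) below.
\end{proof}

For $w=|x|^\alpha$, condition \eqref{eq:face} reads $\alpha>n-1$. For one species it always holds.

\begin{remark}[Counting ergodic distributions]
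If $Q$ is regular, then $\bar\pi$ is the sum of the ergodic distributions. Under the hypothesis of (i), the mass $u^r(\s)$ therefore converges to their number. Ref.~\cite{KTSB} shows that its limit inferior is at least this number.
\end{remark}

\begin{theorem}[Rate for the upper bounds]\label{th:urate}
If $(\mathrm G_1)$ holds and $\cP=\{\pi\}$, then for large $r$,
\[
\varepsilon^u_r\le\frac Cr\sum_{k=0}^{\lceil\log_2r\rceil}\bigl(1+b(2^k)\bigr).
\]
In particular, $\varepsilon^u_r=O(r^{(n-1)/\alpha-1})$ if $w=|x|^\alpha$ and $n\ge2$.
\end{theorem}
\begin{proof}
Write each feasible point as $\rho=\rho(o)\mu+\sigma_\rho$, using Lemma~\ref{lem:dec} with $s=s_r\ge\beta r$. We claim that $\sigma_\rho(A_k)\le C/r$ for every shell \eqref{eq:shell}, uniformly in $k$ and $\rho$.

There is a constant $L\ge1$ such that $2^k/L\le v<L2^k$ on $A_k$. If $L2^k\le s_r$, then \eqref{eq:key} with $g(u)=u$ and $t=L2^k$ gives $\sigma_\rho(v1_{A_k})\le C2^k/s_r$, which proves the claim. Otherwise $2^k\ge\beta r$, and $\sigma_\rho(A_k)\le\rho(A_k)\le c\,2^{1-k}\le C/r$.

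The restrictions of the $\sigma_\rho$ to $A_k$ span at most $b(2^k)+J+1$ dimensions. Since $\pi(o)\mu\le\pi$, Lemma~\ref{lem:dim} gives
\[
u^r(\s)\le\frac{u^r(o)}{\pi(o)}+\frac Cr\sum_{k=0}^{\lceil\log_2r\rceil}\bigl(b(2^k)+J+1\bigr).
\]
The first term is $1+O((\log r)/r)$ by Corollary~\ref{cor:rate}. For $w=|x|^\alpha$, \eqref{eq:b} gives $b(t)\le Ct^{(n-1)/\alpha}$.
\end{proof}

\section{Application to examples: sharpness of the results}\label{sec:ex}

All three examples use the same feasible points. Let $X$ be the chain and $\tau$ its exit time from $\s_r$. For $z\in\cB_r$ with $\Eb_z\tau<\infty$, define the normalised occupation measure
\[
\gamma_z(x):=\frac1{\Eb_z\tau}\,\Eb_z\int_0^\tau1_x(X_t)\,dt .
\]
It satisfies $\gamma_zQ=-1_z/\Eb_z\tau$ on $\s_r$. Hence, for $\pi\in\cP$ and $t\in[0,1]$,
\begin{equation}\label{eq:mix}
(1-t)\pi_{|r}+t\gamma_z\in\cR^r\qquad\text{whenever}\quad(1-t)\pi(w)+t\gamma_z(w)\le c .
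\end{equation}
Because these points belong to $\cR^r$, the estimates below apply to both polytopes.

\subsection{An autocatalytic network: the logarithm is necessary}

Consider the following mass-action network on $\n^2$, with all rate constants equal to one:
\begin{equation}\label{eq:netA}
\varnothing\rightleftarrows S_1,\qquad2S_1\leftarrow3S_1\to4S_1,\qquad S_2\to\varnothing .
\end{equation}
The function $w=x_1+x_2$ satisfies $Qw=1-w$. So $(\mathrm G_1)$ holds and we may take any $c\ge1$. The only closed class is $\n\times\{0\}$, so $\pi$ is unique.

\begin{proposition}\label{prop:log}
For the network \eqref{eq:netA} and $f=1_{\{x_2>0\}}$, both $u^r_f-\pi(f)$ and $\varepsilon^l_r$ are at least $\beta(\log r)/r$ for large $r$.
\end{proposition}
\begin{proof}
The two species evolve independently. The first is a birth-death process with birth rates $b_k=1+k(k-1)(k-2)$ and death rates $d_k=k+k(k-1)(k-2)$. Define $H(k):=\sum_{i<k}\Delta_i$, where $\Delta_0=1$ and $b_k\Delta_k=1+d_k\Delta_{k-1}$. Then $Q[H(x_1)]=1$. For $k\ge1$, we have $b_k\le d_k$, and so
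\[
1+\Delta_k\le(1+\Delta_{k-1})(1+k/b_k).
\]
As $\sum_kk/b_k<\infty$, the $\Delta_k$ are bounded.

Let $z:=(0,r-1)\in\cB_r$. Dynkin's formula for $H$ gives $\Eb_z\tau\le H(r)\le Cr$. For $w$, it gives $1=(1-\gamma_z(w))\,\Eb_z\tau$. Thus $\gamma_z(w)\le1\le c$, and $\gamma_z\in\cR^r$ by \eqref{eq:mix}.

With probability $e^{-1}$, the first coordinate stays at zero until time $1$. Since $Qx_1\le1$, the conditional probability that it then reaches $r/2$ by time $\log r$ is at most $2(\log r)/r$. The second coordinate at time $t$ is binomial with parameters $r-1$ and $e^{-t}$. So, with probability tending to $1-e^{-1}$, it is at most $r/2$ at time $1$ and positive at time $\log r$.

It follows that, with probability bounded away from zero, the chain remains in $\s_r\cap\{x_2>0\}$ until time $\log r$. Hence $\gamma_z(f)\ge\beta(\log r)/r$, whereas $\pi(f)=0$. Finally, $l^r\le\min\{\pi,\gamma_z\}$ gives $\varepsilon^l_r\ge\gamma_z(f)$.
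\end{proof}

\subsection{A unimolecular network with divergent upper bounds}

Let $n\ge2$ and $\kappa:=2^{15}$. Consider the following network, in which the arrows carry the mass-action rate constants:
\begin{equation}\label{eq:netB}
\varnothing\xrightarrow{1}S_i\ \ (i\ge1),\qquad S_1\xrightarrow{1}2S_1,\qquad S_1\xrightarrow{2}\varnothing,\qquad S_i\xrightarrow{\kappa}2S_1\ \ (i\ge2).
\end{equation}
It is irreducible on $\n^n$. Put $m(x):=x_2+\dots+x_n$ and $\ell:=1+x_1+3m$, so that $Q\ell\le3n-1-\ell$. The jumps of $\ell$ are bounded and $q(x)=O(\ell(x))$. By Taylor's theorem, $Q(\ell^k)\le-k\ell^k+O(\ell^{k-1})$ for every $k>0$. Hence all moments of $\pi$ are finite, and $(\mathrm G_p)$ holds for every $w=|x|^\alpha$ and every $p\ge1$.

\begin{proposition}\label{prop:uni}
For the network \eqref{eq:netB}, let $w=|x|^\alpha$ with $\alpha>0$, and let $c>\pi(w)$. For $0<\theta<1$ and large $r$,
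\[
\|u^r-\pi\|\ge\beta\,r^{(n-1)/\alpha-1},\qquad u^r_{w^\theta}-\pi(w^\theta)\ge\beta\,r^{\theta-1}.
\]
\end{proposition}
Thus $u^r$ does not converge in total variation if $\alpha\le n-1$. Moreover, the rates $r^{\theta-1}$ in Corollary~\ref{cor:rate} and $r^{(n-1)/\alpha-1}$ in Theorem~\ref{th:urate} are attained.
\begin{proof}
We have $\s_r=\{|x|<R\}$ with $R:=\lceil r^{1/\alpha}\rceil$. Every jump changes $|x|$ by one. The rate of upward jumps is at least $n+|x|$, and the rate of downward jumps is at most $2|x|$. Hence $Q(2^{|x|})\ge1$, and Dynkin's formula gives $\Eb_x\tau\le2^R$ for all $x\in\s_r$.

Let $Z:=\{z:|z|=R-1,\ m(z)\ge R/2\}$. Then $Z\subseteq\cB_r$ and $|Z|\ge\beta R^{n-1}$. Start the chain at $z\in Z$. During the first $N:=\lfloor R/4\rfloor$ jumps, we have $m\ge R/4$. So, as long as the chain is in $\s_r$, the total rate is at least $\kappa R/4$ and each of these jumps is downward with conditional probability at most $8/\kappa=2^{-12}$.

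To remain in $\s_r$ for $j\le N$ jumps, the chain must make at least $j/2$ downward jumps. By a union bound, this has probability at most $2^j2^{-6j}$. Therefore
\[
\Eb_z\tau\le\frac4{\kappa R}\sum_{j\ge0}2^{-5j}+2^{-5N}2^R\le\frac CR .
\]
The first holding time has mean $1/q(z)\ge\beta/R$, so $\gamma_z(z)\ge\beta$.

Since $\gamma_z(w)\le r$, we may take $t=(c-\pi(w))/r$ in \eqref{eq:mix}. This gives $u^r(z)\ge\beta/r$ for every $z\in Z$. Summing over $Z$ and using $\pi(Z)=O(1/r)$ proves the first claim. The same feasible point gives
\[
u^r_{w^\theta}\ge(1-t)\pi_{|r}(w^\theta)+\beta r^{\theta-1}.
\]
As $\pi(w^\theta1_{\s_r^c})\le r^{\theta-1}\pi(w1_{\s_r^c})=o(r^{\theta-1})$, the second claim follows.
\end{proof}

\subsection{A network with long detours}

\begin{proposition}\label{prop:lanes}
Let $w$ be monotone on $\n^n$. In each of the following cases, there exists a regular network with $\cP=\{1_0\}$ for which the stated conclusion holds for every $c>w(0)$.
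\begin{enumerate}[label=(\roman*)]
\item If \eqref{eq:face} fails, then $\limsup_ru^r(\s)=\infty$.
\item If $n\ge2$ and $(\epsilon_r)$ is any positive sequence tending to zero, then $\limsup_r\varepsilon^l_r/\epsilon_r=\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $n\ge2$. Write the states as $(k,y)\in\n\times\n^{n-1}$, and fix a non-decreasing integer sequence $(R_L)_{L\ge1}$. The origin is absorbing, and every other state has exactly one jump. For $k\ge1$, the state $(k,0)$ jumps to $(k-1,0)$. For $y\ne0$,
\[
(k,y)\to\begin{cases}
(k-2,y)&\text{if $k\ge2$ is even,}\\
(1,y)&\text{if $k=0$,}\\
(k+2,y)&\text{if $k<R_{|y|}$ is odd,}\\
(k,y-e_i)&\text{if $k\ge R_{|y|}$ is odd,}
\end{cases}
\]
where $i$ is the first non-zero coordinate of $y$. Every path reaches the origin after finitely many jumps. So the network is regular and $\cP=\{1_0\}$. Give the states $(0,y)$ with $y\ne0$ unit rates. Give the remaining non-absorbing states rates so large that $\sum(1+w(x))/q(x)\le1$, where the sum runs over these states.

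Suppose that $y\neq0$ and
\begin{equation}\label{eq:col}
w(0,y)<r\le w(R_{|y|},y).
\end{equation}
Let $z=(k,y)$ be the state of $\s_r$ with the largest even $k$; it lies in $\cB_r$. From $z$, the chain descends to $(0,y)$ and then climbs through the odd values of $k$ until it leaves $\s_r$. Consequently, $1\le\Eb_z\tau\le2$, $\gamma_z(0,y)\ge1/2$ and $\gamma_z(w)\le1+w(0,y)$. Applying \eqref{eq:mix} with $t=\min\{1,c-w(0)\}/(1+w(0,y))$ gives
\begin{equation}\label{eq:trap}
u^r(0,y)\ge\frac{\beta}{1+w(0,y)},\qquad\varepsilon^l_r\ge\frac{\beta}{1+w(0,y)} .
\end{equation}

Given integers $r_L\uparrow\infty$, choose the $R_L$ so that $w(R_L,0)\ge r_L$. By monotonicity, \eqref{eq:col} then holds with $r=r_L$ for all $y$ such that $|y|\ge L$ and $w(0,y)<r_L$.

For (i), relabel the species so that $\sum_y1/(1+w(0,y))=\infty$. Choose $r_L$ so large that the sum over the $y$ just described exceeds $L$. Then \eqref{eq:trap} gives $u^{r_L}(\s)\ge\beta L$.

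For (ii), fix $y_L$ with $|y_L|=L$. Choose $r_L>w(0,y_L)$ so large that $L\epsilon_{r_L}\le1/(1+w(0,y_L))$. Then \eqref{eq:trap} gives $\varepsilon^l_{r_L}\ge\beta L\epsilon_{r_L}$.
\end{proof}

\section{Discussion}\label{sec:disc}

We have turned the convergence theorem of Ref.~\cite{KTSB} into a quantitative statement with matching examples, and settled the question it left open about the upper bounds. Two recommendations follow. The polytope $\cR^r$ should be preferred to $\cP^r$: it has the same variables, and it converts any improvement of the moment bound into a smaller error. When upper bounds on the whole distribution are needed, one should use a moment of order greater than $n-1$. By Theorem~\ref{th:opt}, the divergence at lower orders cannot be cured by any other statewise bounds that use the same data.

Lemma~\ref{lem:dec} also applies to augmentation schemes. A stationary distribution $\rho$ of any augmentation of $Q$ on $D_s$ satisfies $\rho Q\le0$ on $D_s$. Take $g\equiv1$ and note that $\pi_j(D_s^c)\le K/\varphi(s)\le C\psi(s)/s$. The proof of Theorem~\ref{th:rate}(i) then places $\rho$ within $C(1+\psi(s))/s$ of $\cP$, uniformly over all augmentations. In our continuous-time setting, this adds a rate to the theorem of Ref.~\cite{IGL}. For geometric drift the rate is $(\log s)/s$, an order known for particular augmentations \cite{Tweedie,HL}. The measure $\gamma_z$ in Proposition~\ref{prop:log} is stationary for the augmentation that re-enters at $z$, so the uniform rate is sharp as well.

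The results have some limits. The constants $C$ depend on $\pi_j(o_j)$ and on the paths chosen in Lemma~\ref{lem:dec}, so $\varepsilon^l_r$ and $\varepsilon^u_r$ remain the quantities to report in a computation. When a Lyapunov function is known explicitly, the bounds of Refs.~\cite{IG,GZ} use more information than ours and may be much tighter. We have proved the necessity of \eqref{eq:face} with mass-action kinetics only for powers of $|x|$; for general monotone $w$, our example has non-rational propensities. Finally, we have assumed finitely many reactions, and we have not addressed the convergence of the semidefinite hierarchy that supplies $c$ in Ref.~\cite{KTSB}.

\appendix
\section{The drift condition for irreducible chains}\label{app}

Suppose that $Q$ is irreducible and regular and that Assumption~\ref{ass:1} holds. We show that Assumption~\ref{ass:2} holds with $\varphi(t)\to\infty$. In particular, $\delta_r\to0$ for $g\equiv1$.

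Fix a state $o$ with hitting time $T_o$. Because $\pi(w)<\infty$, the function
\[
V(x):=\Eb_x\int_0^{T_o}(1+w(X_t))\,dt
\]
is finite, and $QV=-(1+w)$ off $o$. Following Ref.~\cite{MSZ}, let $p_k(x)$ be the probability that the chain started at $x$ visits $\s_{r_k}^c$ before $o$, where $o\in\s_{r_k}$. By recurrence, we can choose $r_k$ so that $p_k\le2^{-k}$ on $\s_k$. We have $Qp_k\le0$ off $o$, and $p_k=1$ off $\s_{r_k}$.

Hence $v:=1+V+\sum_kp_k$ is finite and norm-like, and $Qv\le-(1+w)$ off $o$. Assumption~\ref{ass:2} therefore holds with $F=\{o\}$ and $\varphi(t):=\min\{1+w(x):v(x)\ge t\}$. This function tends to infinity because $w$ is norm-like.

\end{document}
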